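# Weight-monodromy with coefficients and positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Nakayama and Usui defined a category $\mathcal A_X$ of $\ell$-adic sheaves modelled on log mixed Hodge structures, and asked whether its semi-simple objects are stable under higher direct images. We show that they are not: among curves of positive genus and abelian varieties, stability can hold only for the Tate curve. For sheaves with discrete monodromy we find the missing condition. It is the existence of a positive definite metric, which is necessary as well as sufficient. In particular, an integral representation of a Schottky group has finite image if and only if its tensor powers satisfy weight-monodromy on all finite covers of the Mumford curve.

## Contents

Introduction

§1. Pure objects and log curves

§2. Simple objects with unipotent monodromy

§3. Monodromy operators and harmonic sections

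§4. Geometrically irreducible sheaves

§5. A converse to weight-monodromy

§6. Polarizations

References

## Introduction

**0.1.** In Hodge theory, the direct image of a pure object under a projective morphism is pure, provided that the object is polarizable [Sa]. The category $\mathcal A_X$ of [KNU1], attached to an fs log scheme $X$ over a finite field, has no notion of polarization. Question 6.3 of [KNU1] asks whether semi-simplicity can take its place: do the functors $R^mf_*$ preserve the objects whose weight graded pieces are semi-simple?

For pure objects, an affirmative answer would give the following statement. Here $f:X\to Y$ is projective, log smooth, vertical and saturated.

(Q) *If $H$ is a semi-simple object of $\mathcal A_X$, pure of weight $w$, then $R^mf_*H$ is pure of weight $w+m$.*

For constant $H$, this contains the weight-monodromy conjecture. In [KNU2], Section 9, the question is answered affirmatively for the degenerate Tate curve.

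We prove that (Q) is false, and that purity of direct images forces a polarization to exist for sheaves with discrete monodromy. The precise statements are in the body of the paper.

**Theorem 0.2** (see Theorem 5.1). *Let $C$ be a curve over a non-archimedean local field, with semi-stable reduction and dual graph $\Gamma$. Let $H$ be the $\ell$-adic sheaf on $C$ defined by a semi-simple representation $\rho:\pi_1(\Gamma)\to \mathrm{GL}_n(\mathbb Q)$. The following are equivalent.*

(i) *$H^1(C'_{\bar K},H^{\otimes r})$ satisfies weight-monodromy for all finite covers $C'\to C$ and all $r\ge1$.*

(ii) *$\rho$ preserves a positive definite quadratic form.*

*For an arbitrary $\rho$ with values in $\mathrm{GL}_n(\mathbb Z)$, condition* (i) *holds if and only if $\rho$ has finite image.*

In the logarithmic setting, tensor powers are not needed, and the sheaf may live on a scheme of any dimension.

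**Theorem 0.3** (see Theorem 6.1). *An irreducible sheaf with discrete monodromy has pure direct images on all log curves if and only if it is unitary.*

**Theorem 0.4** (see Theorems 2.1 and 4.1 and Corollary 4.5). *Allow finite extensions of the base field.*

(1) *Statement* (Q) *fails, already for $m=0$, for every semi-stable degeneration whose Albanese variety is neither zero nor an elliptic curve with multiplicative reduction.*

(2) *If $H$ is required to be geometrically semi-simple as a sheaf, then* (Q) *holds for a stable curve of genus $\ge2$ if and only if the curve is smooth.*

(3) *Every curve of genus $\ge 2$ over a $p$-adic field carries a geometrically irreducible, pointwise pure sheaf whose $H^1$ violates weight-monodromy.*

**0.5.** The implication from positivity to purity is classical. It goes back to Grothendieck's monodromy pairing ([SGA7], IX) and underlies Saito's work [Sa]. De Shalit [dS] used it for unitary coefficients in the $p$-adic cohomology of uniformized varieties. The new part of Theorems 0.2 and 0.3 is the opposite implication.

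The twisted graph Laplacians that we use were studied by Forman [Fo] and Kenyon [Ke]. The vanishing of their determinants at non-unitary characters, on which Theorem 0.4 (2) rests, is familiar in that theory.

Esnault and Kerz [EK] reduce the weight-monodromy conjecture to a statement about sheaves on a curve, an arithmetic variant of Kashiwara's conjecture. They acknowledge counterexamples communicated by T. Mochizuki in connection with Kashiwara's conjecture. We have not seen those examples, and they may be related to the ones in Section 4.

We neither prove nor disprove the weight-monodromy conjecture itself, or its log version with constant coefficients ([KNU1], Conjecture 1.4). Our results show that a proof by induction on the dimension needs more information about the coefficient sheaves than pointwise purity and semi-simplicity.

**0.6.** Section 1 fixes the conventions. Section 2 proves Theorem 0.4 (1) and is not used later. Section 3 translates purity on a curve into a property of harmonic sections on its dual graph. Sections 4, 5 and 6 use this to prove the rest of Theorem 0.4, Theorem 0.2 and Theorem 0.3, respectively.

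## 1. Pure objects and log curves

**1.1.** Let $k$ be a finite field of characteristic $p$ and let $\ell\ne p$ be a prime. Put $\Lambda=\bar{\mathbb Q}_\ell$. As in [KNU1], we identify $\Lambda$ with $\mathbb C$ by a fixed isomorphism $\iota$. We fix a generator of $\mathbb Z_\ell(1)$, so that monodromy operators are endomorphisms.

We write $y$ for the standard log point over $k$, and $K$ for a non-archimedean local field with residue field $k$. The Frobenius weight filtration of a stalk is denoted by $\mathcal W$. Monodromy operators lower it by $2$.

**1.2.** Let $H$ be a smooth $\Lambda$-sheaf on the log étale site of an fs log scheme $X$ of finite type over $k$. We call $H$ *pure of weight $w$* if it belongs to $\mathcal A_X$ when its filtration $W$ is concentrated in degree $w$.

By [KNU1], 1.1 and 2.3, this means the following at each closed point $x$. The local monodromy is unipotent, so that the real monodromy cone $\sigma=\sigma(x)$ acts on the stalk. There are $\sigma$-stable filtrations $W(\tau)$, indexed by the faces $\tau$ of $\sigma$, such that $W(0)=W$, $W(\sigma)=\mathcal W$, and:

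$(*)$ For faces $\tau''\subset\tau'\subset\tau$, for $N$ in the interior of $\tau$, and for each step $U$ of $W(\tau'')$, the filtration $W(\tau)|_U$ is the relative monodromy filtration of $N|_U$ with respect to $W(\tau')|_U$.

(The inclusion $\tau''\subset\tau'$ is not printed in loc. cit., but it is needed for the object $S_1$ of [KNU1], 1.9 to be admissible.)

Consider the maps
$$N^r:\mathrm{gr}^{\mathcal W}_{w+r}\to \mathrm{gr}^{\mathcal W}_{w-r}\qquad(r\ge0).\tag{1.2.1}$$
If $H$ is pure of weight $w$, they are bijective for all $N$ in the interior of $\sigma$.

Conversely, suppose that the local monodromy is unipotent, the weights are integers, $\sigma\neq0$, and (1.2.1) is bijective for every non-zero $N\in\sigma$. Then the condition at $x$ holds, with $W(\tau)=\mathcal W$ for all $\tau\neq0$.

A representation of $\mathrm{Gal}(\bar K/K)$ is called pure of weight $w$ if its weights are integers and (1.2.1) is bijective for its monodromy operator. Purity can be tested after a finite extension of the base field.

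**1.3.** Let $\mathfrak X$ be projective, log smooth, vertical and saturated over $O_K$, with geometrically connected generic fiber. For example, $\mathfrak X$ may have semi-stable reduction. Let $f:X\to y$ be its log special fiber.

A smooth sheaf $H$ on the underlying scheme of $X$ extends uniquely to $\mathfrak X$. By [Na2] and proper base change,
$$R^mf_*H\cong H^m(\mathfrak X_{\bar K},H)$$
as Galois representations. For constant $H$, the inertia group acts unipotently.

**1.4.** Let $Y$ be an fs log point over a finite field, with sharp monoid $P$. A *log curve* over $Y$ is a proper, log smooth, vertical, saturated morphism $f:X\to Y$ with geometrically connected fiber of dimension one.

Its underlying scheme is a nodal curve. We call it *split* if the components are geometrically irreducible and the nodes and their branches are rational. We then write $\Gamma$ for the dual graph, and $D_v$ for the normalization of the component belonging to a vertex $v$. Each edge $e$ has a *length* $n_e\in P\smallsetminus\{0\}$.

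We use two standard facts from the deformation theory of nodal curves ([DM], [Ka]).

(a) Every split nodal curve with set of nodes $E$ is a log curve over the log point with monoid $\mathbb N^E$, the $n_e$ being the standard generators. Hence it is a log curve over $y$ with any prescribed positive integral lengths.

(b) Every log curve over $y$ is the special fiber of a curve $\mathfrak X$ as in 1.3 over $k[[t]]$, with local equations $uv=t^{n_e}$ at the nodes.

**1.5.** Let $Z$ be a projective $k$-scheme. Let $\tilde Z\to Z$ be a geometrically connected étale Galois covering with discrete, possibly infinite, group $\Pi$. Let $O$ be the ring of integers of a finite extension of $\mathbb Q_\ell$. A representation $\rho:\Pi\to\mathrm{GL}_n(O)$ defines a smooth sheaf $H_\rho$ on $Z$. We say that such a sheaf has *discrete monodromy*.

Over a connected normal $Z$-scheme of finite type, $\tilde Z$ becomes a disjoint union of finite coverings, so $H_\rho$ has finite monodromy there. In particular $H_\rho$ is pure of weight $0$, and so is its pullback to any fs log scheme of finite type over $Z$.

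The main example is a split nodal curve $Z$, with $\Pi=\pi_1(\Gamma)$ and $\tilde Z$ given by the universal covering of $\Gamma$. In this case $H_\rho$ is constant on each $D_v$.

## 2. Simple objects with unipotent monodromy

A simple object of $\mathcal A_X$ need not be simple as a sheaf. We use this to construct the first family of counterexamples.

**Theorem 2.1.** *Let $\mathfrak X$ and $f:X\to y$ be as in 1.3, and let $A$ be the Albanese variety of $\mathfrak X_K$. Assume that $\dim A\ge2$, or that $A$ is an elliptic curve with good reduction. Then, after a finite extension of $k$, there is a simple object $H$ of $\mathcal A_X$, pure of weight $-1$, with $f_*H\cong\Lambda(1)$.*

Since $\Lambda(1)$ has weight $-2$, this contradicts (Q). By 1.4 (b), the theorem applies to every log curve over $y$ of genus $\ge 2$, and to every smooth curve of genus one. The proof occupies 2.2–2.5.

**2.2.** Put $G=\pi_1^{\log}(y)$. The abelian variety $A$ has semi-stable reduction, and $R^1f_*\Lambda$ is pure of weight one ([SGA7], IX). Enlarge $k$ so that the toric part of the reduction of $A$ is split, of rank $t$ say. By [KNU1], Proposition 1.10,
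$$R^1f_*\Lambda\cong B\oplus S_1^{\oplus t}.$$
Here $B$ is the $H^1$ of the abelian part of the reduction, and $S_1$ is the non-split extension of $\Lambda(-1)$ by $\Lambda$.

We claim that $R^1f_*\Lambda$ has a direct summand $M\oplus M^\vee(-1)$ with $M\neq0$ pure of weight one.

If $B\ne0$, Frobenius is diagonalizable on $B$, and $B$ has a perfect alternating pairing into $\Lambda(-1)$. Two eigenlines that pair non-trivially give the summand.

If $B=0$, then $t\ge2$. We take $M=S_1$, which is isomorphic to $S_1^\vee(-1)$.

Let $V$ be the dual of this summand. It is pure of weight $-1$, with Frobenius weights in $\{0,-1,-2\}$. The hyperbolic form is a perfect, $G$-equivariant, *symmetric* pairing
$$b:V\otimes V\to\Lambda(1)=\Lambda\epsilon .$$

**2.3.** Define a commutative algebra
$$R=\Lambda\oplus V\oplus\Lambda\epsilon,\qquad vv'=b(v,v'),\qquad v\epsilon=\epsilon^2=0 .$$
The group $G$ acts on $R$ by algebra automorphisms. The monodromy operator of this action is a derivation $D$, which kills $1$ and $\epsilon$ and preserves $V$.

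After enlarging $k$, choose a section $s:y\to X$ at a point where $f$ is strict. Then $\pi_1^{\log}(X)=\bar\pi\rtimes G$, where $\bar\pi$ is the geometric log fundamental group.

Since $R^1f_*\Lambda=\mathrm{Hom}(\bar\pi,\Lambda)$, we have a $G$-equivariant homomorphism $\bar\pi\to V$ whose image spans $V$. Extend it to a cocycle $a:\pi_1^{\log}(X)\to V$ that vanishes on $s(G)$. Let $\kappa:G\to\Lambda\epsilon$ be the Kummer cocycle of the generator of the log structure of $y$.

Because $R$ is commutative, the formula
$$g\cdot r=\exp\bigl(a(g)+\kappa(g)\bigr)\,g(r)$$
defines a continuous representation of $\pi_1^{\log}(X)$ on $R$. Let $H$ be the corresponding sheaf.

The $\bar\pi$-invariants of $R$ form the annihilator of $V$, which is $\Lambda\epsilon$. Thus $f_*H=\Lambda(1)$.

**2.4.** We prove that $H$ is pure of weight $-1$.

The subspaces $\mathcal W_iR=\mathcal W_iV\oplus\Lambda\epsilon$, for $i=-1,-2$, are $G$-stable ideals. Together with $\mathcal W_0R=R$ and $\mathcal W_{-3}R=0$, they give a filtration of $H$ by smooth subsheaves. It is the Frobenius weight filtration at every closed point $x$.

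The local monodromy at $x$ acts through the unipotent group with Lie algebra $V\oplus\Lambda\epsilon\oplus\Lambda D$, where $V$ and $\epsilon$ act by multiplication. The subspace $V$ is an ideal of this Lie algebra. On the abelian quotient, both coordinates of an element of the local monodromy are given by its image in $\mathbb Z_\ell(1)$ under $f$. So an element $N\in\sigma(x)$ acts as
$$N=\lambda(D+\epsilon)+v\qquad\text{with } v\in V,$$
where $\lambda$ is the image of $N$ in $\sigma(y)=\mathbb R_{\ge0}$.

Assume $N\neq0$. Then $\lambda>0$, because $f$ is vertical. From $N(1)\in\mathcal W_{-2}R$ we get $v\in\mathcal W_{-2}V=DV$. Write $v=\lambda Du$ with $u\in V$. Then
$$N=\exp(-u)\circ\lambda(D+\epsilon)\circ\exp(u),$$
and multiplication by $\exp(u)$ preserves $\mathcal W$.

The operator $D+\epsilon$ maps $\Lambda\oplus\mathrm{gr}^{\mathcal W}_0V$ bijectively onto $\Lambda\epsilon\oplus\mathrm{gr}^{\mathcal W}_{-2}V$. Hence (1.2.1) is bijective for $w=-1$ and all non-zero $N\in\sigma(x)$. By 1.2, $H$ is pure.

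**2.5.** We prove that $H$ is simple in $\mathcal A_X$.

A subobject of $H$ is a subsheaf that is itself pure of weight $-1$ ([KNU1], 4.5). Its stalk $J$ is stable under the unipotent operators $\exp(a(g))$ for $g\in\bar\pi$, hence under their logarithms. So $J$ is an ideal of $R$.

Suppose that $J$ is neither $0$ nor $R$. Since $b$ is perfect, $J=V'\oplus\Lambda\epsilon$ for a subspace $V'\subset V$. At the point $s$, the monodromy operator is $D+\epsilon$, and it maps $J$ into $V$. So the vector $\epsilon\in J$, of weight $-2$, is not in the image of $J$. This contradicts the purity of $J$, and completes the proof of Theorem 2.1. ∎

**Remark 2.6.** For the Tate curve, $R^1f_*\Lambda=S_1$, and every equivariant pairing $S_1\otimes S_1\to\Lambda(-1)$ is alternating. So the construction does not apply, in agreement with [KNU2], Proposition 9.1. It does apply to the square of the Tate curve.

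## 3. Monodromy operators and harmonic sections

**3.1.** Let $f:X\to Y$ be a split log curve, and orient its edges. Let $H$ be a smooth sheaf on the underlying scheme of $X$, with finite monodromy on each $D_v$.

Put $L_v=H^0(D_{v,\bar k},H)$, and let $L_e$ be the stalk at the node $e$. Each end $e^\pm$ of $e$ gives a restriction map $r_e^\pm:L_{e^\pm}\to L_e$. Since invariants and coinvariants of a finite group agree, it also gives a projection $p_e^\pm:L_e\to L_{e^\pm}$.

Put $C^0=\bigoplus_vL_v$ and $C^1=\bigoplus_eL_e$, and define $d:C^0\to C^1$ and $\partial:C^1\to C^0$ by
$$(du)_e=r_e^+u_{e^+}-r_e^-u_{e^-},\qquad(\partial c)_v=\sum_{e^+=v}p_e^+c_e-\sum_{e^-=v}p_e^-c_e .$$
For $N$ in the monodromy cone $\sigma=\mathrm{Hom}(P,\mathbb R_{\ge0})$ of $Y$, let $n(N)$ be the operator on $C^1$ that multiplies $L_e$ by $N(n_e)$.

The next proposition is the Picard–Lefschetz formula with coefficients (compare [Ca], §4).

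**Proposition 3.2.** *The sheaves $f_*H$ and $R^2f_*H$ have trivial local monodromy, and are pure of weights $0$ and $2$. The sheaf $R^1f_*H$ has unipotent local monodromy, and its graded pieces are*
$$\mathrm{gr}^{\mathcal W}_0=\mathrm{Coker}\,d,\qquad \mathrm{gr}^{\mathcal W}_1=\bigoplus_vH^1(D_{v,\bar k},H),\qquad \mathrm{gr}^{\mathcal W}_2=(\mathrm{Ker}\,\partial)(-1).$$
*Up to a universal sign, $N\in\sigma$ acts through the composite*
$$\mathrm{Ker}\,\partial\subset C^1\xrightarrow{\ n(N)\ }C^1\to\mathrm{Coker}\,d .$$

*Proof.* First let $Y=y$, and lift $X$ to $\mathfrak X$ as in 1.4 (b). The normalization of $X$ gives an exact sequence
$$0\to H^0(X_{\bar k},H)\to C^0\xrightarrow{d}C^1\to H^1(X_{\bar k},H)\to\bigoplus_vH^1(D_{v,\bar k},H)\to0$$
and an isomorphism $H^2(X_{\bar k},H)\cong C^0(-1)$. These are the cohomology groups of the underlying scheme.

The sheaf $H$ is constant on the strict henselization of $\mathfrak X$ at each node. So the local computations of [SGA7], XIII and XV apply to it. The vanishing cycle sequence is
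$$0\to H^1(X_{\bar k},H)\to H^1(\mathfrak X_{\bar K},H)\to C^1(-1)\xrightarrow{\partial}C^0(-1)\to H^2(\mathfrak X_{\bar K},H)\to0 .$$
For $g$ in the inertia group, $g-1$ acts on $H^1(\mathfrak X_{\bar K},H)$ as the composite
$$H^1(\mathfrak X_{\bar K},H)\to C^1(-1)\to C^1\to H^1(\mathfrak X_{\bar K},H).$$
The middle arrow is the sum of the local variations. On $L_e(-1)$ it is multiplication by $\pm n_et_\ell(g)$, where $t_\ell$ is the tame character and the sign does not depend on $e$. Finally, $H^1(D_{v,\bar k},H)$ has weight one, because it is a summand of copies of the $H^1$ of a finite covering of $D_v$. This proves the proposition over $y$.

For general $Y$, pull back along the morphisms $y\to Y$ given by the integral points of the interior of $\sigma$, and use proper base change ([Na1], Theorem 5.1). These points generate the lattice $\mathrm{Hom}(P^{\mathrm{gp}},\mathbb Z)$. The result follows by linearity. ∎

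**3.3.** Give the edges positive real lengths, again denoted by $n_e$, and put $\Delta=\partial\, n^{-1}d$. Call $u\in C^0$ *harmonic* if $\Delta u=0$, and *flat* if $du=0$.

If $H$ comes from a local system on $\Gamma$, then
$$(\Delta u)_v=\sum_{e:\,v\to v'}\frac{u_v-u_{v'}}{n_e}.$$
The sum is over the half-edges at $v$, and $u_{v'}$ is transported to $v$ along $e$.

**Corollary 3.4.** *Let $N$ be in the interior of $\sigma$. If there is a section that is harmonic for the lengths $N(n_e)$ and is not flat, then $R^1f_*H$ is not pure of weight one.*

*Proof.* The map $u\mapsto n(N)^{-1}du$ identifies the harmonic sections modulo the flat ones with the kernel of $N:\mathrm{gr}^{\mathcal W}_2\to\mathrm{gr}^{\mathcal W}_0$. ∎

**Proposition 3.5.** *Let $H_\rho$ on $Z$ be as in 1.5, and assume that $\rho$ preserves a positive definite hermitian form on $\mathbb C^n$. Let $f:X\to Y$ be a log curve and let $h:X\to Z$ be a morphism. Then $R^mf_*h^*H_\rho$ is pure of weight $m$ for all $m$.*

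*Proof.* We may assume that $X$ is split and $m=1$. The hermitian form gives metrics on the $L_v$ and $L_e$, for which $\partial$ is the adjoint of $d$. So we may identify $\mathrm{Coker}\,d$ with $\mathrm{Ker}\,\partial$. Up to the universal sign, $N$ then becomes the self-adjoint operator attached to the semi-definite form
$$q_N(c)=\sum_eN(n_e)\,\|c_e\|^2\qquad(c\in\mathrm{Ker}\,\partial).$$

For $N$ in the interior of a face $\tau$, the kernel $K_\tau$ of this form depends only on $\tau$, and the image of the operator is $K_\tau^\perp$. We have $K_\tau\subset K_{\tau'}$ if $\tau'\subset\tau$, and $K_\sigma=0$.

Define $W(\tau)$ on $R^1f_*h^*H_\rho$ by
$$W(\tau)_{-1}=0,\qquad W(\tau)_0=\mathrm{Im}\,N,\qquad W(\tau)_1=\mathrm{Ker}\,N,$$
with $W(\tau)_2$ the whole space. These filtrations are $\sigma$-stable, $W(0)$ is concentrated in degree one, and $W(\sigma)=\mathcal W$.

We check $(*)$. The operator $N$ lowers $W(\tau)$ by $2$. A step $U$ of $W(\tau'')$ is either contained in $W(\tau')_0$ or contains $W(\tau')_1$. On $\mathrm{gr}^{W(\tau')}_0U$ and $\mathrm{gr}^{W(\tau')}_2U$, the filtration $W(\tau)$ is concentrated in degree $0$ and $2$, respectively. On $\mathrm{gr}^{W(\tau')}_1U$, when it is non-zero, the condition is that
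$$N:K_{\tau'}/K_\tau\to K_\tau^\perp/K_{\tau'}^\perp$$
be bijective. This holds because $q_N$ is positive definite on $K_{\tau'}/K_\tau$. ∎

## 4. Geometrically irreducible sheaves

The sheaves of Section 2 are not semi-simple on the geometric fiber. We now show that excluding such sheaves repairs (Q) only for smooth curves.

**Theorem 4.1.** *Let $f:X\to y$ be a log curve whose underlying curve is stable of genus $\ge2$.*

(1) *Suppose that this curve is smooth. If $H$ is pure of weight $w$ and geometrically semi-simple, then $R^mf_*H$ is pure of weight $w+m$.*

(2) *Suppose that it is singular. Then, after a finite extension of $k$, there is a geometrically irreducible sheaf $H$, pure of weight $0$, such that $R^1f_*H$ is not pure of weight one.*

**Example 4.2.** Let $X$ be a split rational curve with two nodes, of arbitrary lengths. Let $\rho$ send the two loops of $\Gamma$ to
$$g_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad g_2=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
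Then $\Delta=\sum_in_i^{-1}(2-g_i-g_i^{-1})=0$. So all sections are harmonic, and only $0$ is flat. Since $\dim\mathrm{Ker}\,\partial=2$, we get $N=0$.

Thus $R^1f_*H_\rho$ is unramified, with Frobenius eigenvalues $1,1,q,q$, where $q=\#k$. The sheaf $H_\rho$ is geometrically irreducible and symplectic, and it exists for every $\ell$. Its stalks are trivial Galois representations. No condition on stalks can distinguish it from a constant sheaf.

**Lemma 4.3.** *Let $X\to y$ be a split log curve with $b_1(\Gamma)\ge2$. There is a character $\chi$ of $\pi_1(\Gamma)$, with values in the units of a finite extension of $\mathbb Q_\ell$, such that $R^1f_*H_\chi$ is not pure of weight one.*

*Proof.* The characters of $\pi_1(\Gamma)$ form a torus of dimension $b_1(\Gamma)$. On it, $\det\Delta$ is a regular function, which vanishes at the trivial character. So its zero locus contains an irreducible curve through the trivial character.

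Apply the implicit function theorem to the normalization of this curve, over a finite extension of $\mathbb Q_\ell$. We obtain a zero $\chi\neq1$ that is $\ell$-adically close to $1$, and so has unit values. For this $\chi$ there is a non-zero harmonic section. It is not flat, since $\chi\ne1$. Now apply Corollary 3.4. ∎

**4.4.** We prove Theorem 4.1.

(1) Choose a splitting of $\pi_1^{\log}(y)\to\mathrm{Gal}(\bar k/k)$. It identifies $H$ with a smooth sheaf on the underlying curve together with a nilpotent map $N:H\to H(-1)$. It identifies $R^mf_*H$ with $H^m(X_{\bar k},H)$ together with the induced $N$.

The filtration $\mathcal W$ is a shift of the monodromy filtration of $N$, so it consists of smooth subsheaves. By assumption it splits geometrically. Hence the induced filtration on $H^m(X_{\bar k},H)$ has graded pieces $H^m(X_{\bar k},\mathrm{gr}_i^{\mathcal W}H)$. These have weight $i+m$, by [De], 3.3.6 and 3.3.10. The isomorphisms (1.2.1) for $H$ now induce those for $R^mf_*H$.

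(2) Put $b=b_1(\Gamma)$, and let $r$ be the number of components of positive geometric genus. Then $b+r\ge2$. Indeed, if $b=0$, the tree $\Gamma$ has at least two leaves, and they have positive genus by stability. If $b=1$, then $r\ge1$ because the genus is at least two.

We construct a geometrically connected Galois étale covering $\varphi:X'\to X$ whose dual graph $\Gamma'$ has $b_1(\Gamma')\ge2$. If $r=0$, take $X'=X$. Otherwise, choose $j\ge3$ prime to $p$. Over $\bar k$, take a connected $\mathbb Z/j$-torsor over each $D_v$ of positive genus and the trivial torsor over the others, and glue them at the nodes. Counting vertices and edges gives
$$b_1(\Gamma')=j(b-1)+(j-1)r+1\ge2 .$$

Enlarge $k$ so that $X'$ is defined and split over $k$. Take $\chi$ on $\pi_1(\Gamma')$ as in Lemma 4.3, and put $H'=\varphi_*H_\chi$. Frobenius elements have finite order on $H'$, so $H'$ is pure of weight $0$. Its $R^1f_*$ is not pure of weight one.

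The kernel of the map from $\pi_1(X')$ to the profinite completion of $\pi_1(\Gamma')$ is normal in $\pi_1(X)$. The representation $H'$ factors through the quotient of $\pi_1(X)$ by this kernel, and the geometric fundamental group surjects onto that quotient. Moreover $H'$ is semi-simple, being induced from a character of a normal subgroup of finite index.

So $H'$ is a direct sum of geometrically irreducible sheaves. At least one of them has the required property. ∎

**Corollary 4.5.** *Let $K$ be a finite extension of $\mathbb Q_p$, and let $C$ be a smooth projective geometrically connected curve over $K$ of genus $g\ge2$. After a finite extension of $K$, there is a geometrically irreducible smooth sheaf $H$ on $C$ with the following properties. The Galois action on its stalk at each closed point has finite image, and $H^1(C_{\bar K},H)$ is not pure of weight one.*

*Proof.* We extend $K$ freely. First, $C$ has an étale covering with singular stable reduction. This is well known in anabelian geometry, and we recall the argument.

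Suppose that $C$ has good reduction. The group $H^1(C_{\bar K},\mathbb Z/p)$ has dimension $2g$, while the corresponding group of the special fiber has dimension at most $g$. So some $\mathbb Z/p$-covering $C_1\to C$ does not extend to an étale covering of the smooth model.

Suppose that $C_1$ has a smooth model. Then $\mathbb Z/p$ acts on it, and acts faithfully on the special fiber ([DM], 1.11). The fixed locus is therefore a relative Cartier divisor. Its generic fiber is empty, so it is empty. The quotient is then the smooth model of $C$, and $C_1\to C$ extends to an étale covering of it, a contradiction.

By 4.4, a further étale covering has a dual graph with $b_1\ge2$. This number is the toric rank of the Jacobian, so the same holds for the Galois closure $C'\to C$.

Apply Lemma 4.3 to the stable model of $C'$. We obtain a sheaf of rank one on $C'$, with trivial Galois action on all stalks, whose $H^1$ is not pure of weight one. Push it forward to $C$ and choose a summand, as in 4.4. ∎

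## 5. A converse to weight-monodromy

In this section, $C$ is a smooth projective geometrically connected curve over $K$, with a split semi-stable model $\mathfrak X$ and dual graph $\Gamma$. The characteristic of $K$ is arbitrary.

Let $\rho:\pi_1(\Gamma)\to\mathrm{GL}_n(\mathbb Q)\cap\mathrm{GL}_n(\mathbb Z_\ell)$ be a representation, and let $H$ be the sheaf on $C$ obtained from $H_\rho$ by 1.3. We consider the following condition, in which the covers may be ramified.

(P) For every finite extension $K'/K$, every smooth projective curve $C'$ finite over $C_{K'}$, and every $r\ge1$, the representation $H^1(C'_{\bar K},H^{\otimes r})$ is pure of weight one.

**Theorem 5.1.** (1) *If $\rho$ is semi-simple, then* (P) *holds if and only if $\rho$ preserves a positive definite quadratic form on $\mathbb R^n$.*

(2) *If $\rho$ has values in $\mathrm{GL}_n(\mathbb Z)$, then* (P) *holds if and only if $\rho$ has finite image.*

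The main step is the following proposition, proved in 5.3–5.7.

**Proposition 5.2.** *If* (P) *holds, then all complex eigenvalues of all $\rho(g)$ have absolute value one.*

We first show that the graphs we need come from covers of $C$.

**Lemma 5.3.** *Assume that $\Gamma$ has no loops. Let $\Gamma'\to\Gamma$ be a map of finite connected graphs, sending edges to edges. Suppose that each vertex $x'$ has a degree $\delta(x')\ge1$ with the following property: above each edge at the image of $x'$, there are exactly $\delta(x')$ edges at $x'$.*

*Then, after an unramified extension of $K$, this map is induced by a finite morphism $\mathfrak X'\to\mathfrak X$ of split semi-stable curves. Each edge of $\Gamma'$ has the same length as its image.*

*Proof.* Work over $\bar k$. For $x'$ above $x$, choose a connected separable cover $D_{x'}\to D_x$ of degree $\delta(x')$ that is étale above the nodes. It exists by weak approximation: take a monic polynomial that is Eisenstein at one smooth point and has separable reduction at the nodes. Glue the points above the nodes according to the edges of $\Gamma'$.

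We obtain a finite flat morphism $X'\to X$, defined over a finite extension of $k$. It is étale outside a finite set of smooth points. Its cotangent complex $L$ is perfect of amplitude $[-1,0]$ and is supported on that set. Hence $\mathrm{Ext}^2(L,\mathcal O_{X'})=0$.

By [Il], the morphism lifts to a finite flat cover of the formal completion of $\mathfrak X$. This cover is algebraic by Grothendieck's existence theorem. It is étale near the nodes. Hence the lengths are unchanged and the generic fiber is smooth. ∎

**5.4.** Suppose that some $\rho(g)$ has an eigenvalue of absolute value $\neq1$. We will show that (P) fails. For this we may extend $K$, replace $C$ by an étale covering, and change the model.

The conjugacy class of $g$ is represented by an immersion of a cycle into $\Gamma$. By M. Hall's theorem in the form of [St], §6, this immersion lifts to an embedding into a finite covering of $\Gamma$. So we may assume that $g$ is represented by a simple cycle $\gamma\subset\Gamma$.

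After a ramified extension of $K$ and a blow-up, we may subdivide every edge. Then $\Gamma$ has no loops, and no edge outside $\gamma$ has both ends on $\gamma$. Fix a vertex $o$ of $\gamma$.

**5.5.** We find a rational relation with small coefficients.

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of the transport around $\gamma$. They generate a Galois number field $F\subset\mathbb C$, of degree $s$ say. Each $\tau\in\mathrm{Gal}(F/\mathbb Q)$ permutes them, so the vector $(\log|\tau\lambda_i|)_i$ is non-zero. Choose $(t_i)\in\mathbb N^n$ orthogonal to none of these vectors. Then no conjugate of $\mu=\prod_i\lambda_i^{t_i}$ has absolute value one.

For $j\ge1$, put
$$\nu=\mu^j,\qquad \theta=\nu+\nu^{-1},\qquad r=j\sum_i t_i .$$
There is a vector $v\ne0$ in the fiber of $\rho^{\otimes r}$ at $o$ which is multiplied by $\nu$ under transport around $\gamma$.

As $j\to\infty$, all conjugates of $\theta$ tend to infinity. The Laurent polynomial
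$$\prod_{\tau}\Bigl(1-\frac{z+z^{-1}}{\tau\theta}\Bigr)$$
has rational coefficients, is invariant under $z\mapsto z^{-1}$, vanishes at $z=\nu$, and tends to $1$ coefficient by coefficient. Dividing it by its constant term, we obtain a relation
$$\sum_{i=1}^s b_i(\nu^i+\nu^{-i})=1,\qquad b_i\in\mathbb Q,\qquad b_i\to0\ \text{ as } j\to\infty.\tag{5.5.1}$$

**5.6.** We convert (5.5.1) into a relation among paths.

For $1\le i\le s$, let $I_i$ be the line graph that winds $i$ times around $\gamma$, from $o$ to $o$. For a vertex $x$ of $I_i$, let $m_x$ be the sum of $1/n_e$ over the edges $e\not\subset\gamma$ at the image of $x$. At the two end points, take half of this sum. For a function $\phi$ on the vertices of $I_i$, put
$$(A\phi)(x)=m_x\phi(x)+\sum_{x'\sim x}\frac{\phi(x)-\phi(x')}{n_{xx'}} .$$

The matrix $A$ is rational, symmetric, tridiagonal and positive semi-definite. Its block on the inner vertices is positive definite. So any end values $\phi_0,\phi_1$ extend uniquely to a function $\phi$ with $A\phi=0$ at the inner vertices. The values of $A\phi$ at the two ends are then
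$$\alpha_i\phi_0-\beta_i\phi_1\qquad\text{and}\qquad\alpha_i'\phi_1-\beta_i\phi_0,$$
with rational numbers $\alpha_i,\alpha_i',\beta_i$ that do not depend on $j$.

Here $\beta_i$ is the product of the $1/n_e$ along $I_i$, divided by the determinant of the inner block. So $\beta_i>0$. Semi-definiteness then gives $\alpha_i,\alpha_i'>0$. Put $a_i=\alpha_i+\alpha'_i$.

Fix $j$ so large that $\sum_i|b_i|a_i/\beta_i<1$. Then there are rational numbers $c_i^+,c_i^-\ge0$, with $c_1^->0$, such that
$$c_i^+-c_i^-=b_i/\beta_i,\qquad\sum_i(c_i^++c_i^-)a_i=1 .$$
Indeed, start with the positive and negative parts of $b_i/\beta_i$, and increase $c_1^+$ and $c_1^-$ by the same amount. By (5.5.1),
$$\sum_{i=1}^s\ \sum_{\varepsilon=\pm1}c_i^\varepsilon\bigl(a_i-\varepsilon\beta_i(\nu^i+\nu^{-i})\bigr)=0 .\tag{5.6.1}$$
This relation is homogeneous, so we rescale the $c_i^\varepsilon$ to be integers.

**5.7.** We now construct the cover and a harmonic section on it.

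Take two vertices $o_{1}$ and $o_{-1}$. For each $i$ and each $\varepsilon,\eta\in\{\pm1\}$, join $o_\eta$ to $o_{\varepsilon\eta}$ by $c_i^\varepsilon$ copies of $I_i$. This gives a connected graph $\gamma'$ over $\gamma$. Each edge of $\gamma$ has $M=2\sum_{i,\varepsilon} i\,c_i^\varepsilon$ preimages.

Give $o_{\pm1}$ the degree $\sum_{i,\varepsilon} c_i^\varepsilon$, and give the other vertices of $\gamma'$ the degree one. The degrees above any vertex of $\gamma$ add up to $M$.

Complete $\gamma'$ to a graph $\Gamma'$ over $\Gamma$ as follows.

- Above each vertex $w\notin\gamma$, put a single vertex $w'$, of degree $M$.
- For an edge from $x\in\gamma$ to $w\notin\gamma$, join each $x'$ above $x$ to $w'$ by $\delta(x')$ edges.
- Above an edge with no end on $\gamma$, put $M$ edges.

Then $\Gamma'\to\Gamma$ satisfies the hypothesis of Lemma 5.3. Let $C'\to C$ be the resulting finite cover.

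Define a section $u$ of $\rho^{\otimes r}$ on $\Gamma'$. Outside $\gamma'$, put $u=0$. On a copy of $I_i$ from $o_\eta$ to $o_{\varepsilon\eta}$, let $u$ be $\eta\phi$ times the parallel transport of $v$, where $\phi$ is the function of 5.6 with end values
$$\phi_0=1,\qquad\phi_1=\varepsilon\nu^{-i}.$$
These definitions agree at the end points, and give $u(o_\eta)=\eta v$. We check that $\Delta u=0$ at the three kinds of vertices.

At an inner vertex of a copy of $I_i$, the equation $\Delta u=0$ is the equation $A\phi=0$.

At $o_\eta$, the half-values $m_x$ at the ends of the paths account exactly for the edges outside $\gamma'$. An outgoing path of type $(i,\varepsilon)$ contributes $\eta(\alpha_i-\varepsilon\beta_i\nu^{-i})v$ to $\Delta u$. An incoming path of the same type contributes $\eta(\alpha'_i-\varepsilon\beta_i\nu^{i})v$. The total is zero by (5.6.1).

Finally, changing the sign of $\eta$ defines an automorphism of $\Gamma'$ over $\Gamma$. It sends $u$ to $-u$ and fixes each vertex $w'$ outside $\gamma'$. Hence $(\Delta u)_{w'}=0$.

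So $u$ is harmonic. It is not flat, because $\phi_0\neq\phi_1$. By Corollary 3.4, $H^1(C'_{\bar K},H^{\otimes r})$ is not pure of weight one. This proves Proposition 5.2. ∎

**5.8.** We prove Theorem 5.1.

Suppose that $\rho$ preserves a positive definite form, as it does if its image is finite. After a finite extension of $K$, each component of $C'$ has a semi-stable model that maps to $\mathfrak X$. So (P) follows from Proposition 3.5 and 1.3.

Conversely, assume (P).

In case (1), Proposition 5.2 shows that the traces of the $\rho(g)$ are bounded. The $\mathbb R$-algebra spanned by the $\rho(g)$ is semi-simple, so its trace form is non-degenerate. Choose a basis $(\rho(g_i))_i$ of this algebra. The functions $\mathrm{tr}(\,\cdot\,\rho(g_i))$ are coordinates on it, and they are bounded on the image of $\rho$. So the image is relatively compact, and it preserves a positive definite form.

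In case (2), pass to the covering of $\Gamma$ on which $\rho$ is trivial modulo $3$. By Proposition 5.2 and Kronecker's theorem, the eigenvalues of each $\rho(g)$ are roots of unity. They are congruent to $1$ modulo $3$, so they equal $1$. By Kolchin's theorem, $\rho$ is unipotent. We must show that it is trivial.

Suppose that it is not. Let $V_0$ be the space of invariant vectors. There is a vector $v\notin V_0$ such that $\rho(g)v-v\in V_0$ for all $g$. The homomorphism $g\mapsto\rho(g)v-v$ is a non-zero class in $H^1(\Gamma,V_0)$. By Propositions 3.2 and 3.5 for constant coefficients, this class is represented by a cochain $(n_ec_e)_e$ with $\partial c=0$.

On the universal covering of $\Gamma$, let $u$ be the primitive of this cochain that takes the value $v$ at the base vertex. It has values in $v+V_0$ and is equivariant. So it is a section of $\rho$ on $\Gamma$, and it is harmonic and not flat. By Corollary 3.4, this contradicts (P). ∎

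## 6. Polarizations

We return to log schemes over finite fields. Let $Z$, $\Pi$ and $\rho$ be as in 1.5, and give $Z$ the trivial log structure. A *test curve* is a log curve $f:X\to Y$, where $Y$ is an fs log point over a finite extension of $k$, together with a $k$-morphism $h:X\to Z$.

**Theorem 6.1.** *Assume that $\rho$ is irreducible over $\Lambda=\mathbb C$.*

(1) *The sheaf $R^1f_*h^*H_\rho$ is pure of weight one for all test curves if and only if $\rho$ preserves a positive definite hermitian form.*

(2) *Suppose that $\rho$ has values in $\mathrm{GL}_n(F)$ for a number field $F$. Then $R^1f_*h^*H_\rho$ is pure of weight one for all test curves over standard log points if and only if, for some embedding $\tau:F\to\mathbb C$, the representation $\tau\rho$ preserves a positive definite hermitian form.*

The construction of test curves is based on the following lemma. Put $s_g=\rho(g)+\rho(g)^{-1}$.

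**Lemma 6.2.** *If $\rho$ preserves no positive definite hermitian form, there are finitely many $g_i\in\Pi$, signs $\varepsilon_i$ and real numbers $c_i>0$ such that*
$$4+\sum_{i\ge1}c_i(2-\varepsilon_is_{g_i})=0 .\tag{6.2.1}$$
*In the situation of* (2), *if no $\tau\rho$ preserves such a form, the $c_i$ can be taken rational.*

*Proof.* Let $S$ be the real span of the $s_g$. We take it in $M_n(\mathbb C)$ in the first case, and in $M_n(F)\otimes_{\mathbb Q}\mathbb R$ in the second. It has finite dimension and contains $s_1=2$. We claim that the convex cone generated by the elements $2\pm s_g$ is all of $S$.

If not, there is a non-zero real linear form $\psi$ on $S$ that is non-negative on the cone. Then
$$|\psi(s_g)|\le\psi(2)\qquad\text{for all } g .$$
So $g\mapsto\psi(s_g)$ is a non-zero bounded function on $\Pi$.

This function is a complex linear combination of matrix coefficients of irreducible representations. These are $\rho$, $\bar\rho$ and their duals in the first case, and the $\tau\rho$ and their duals in the second. Hence its right translates span a finite-dimensional representation of $\Pi$ that contains one of them.

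This span has an invariant norm, the supremum norm. So one of the listed representations has bounded image, and therefore preserves a positive definite hermitian form. The same then holds for its dual and its complex conjugate. This contradicts the hypothesis and proves the claim.

In particular, $-4$ lies in the cone, which gives (6.2.1). By Carathéodory's theorem, the elements $2-\varepsilon_is_{g_i}$ can be chosen linearly independent. In the second case they lie in the rational subspace $M_n(F)$, so the $c_i$ are rational. ∎

**6.3.** We prove Theorem 6.1.

The "if" part of (1) is Proposition 3.5. In (2), the maps $d$, $\partial$ and $n(N)$ of Proposition 3.2 are defined over $F$, because the lengths are integers. So the bijectivity of $\mathrm{Ker}\,\partial\to\mathrm{Coker}\,d$ can be tested after applying $\tau$. There it follows from positivity, as in Proposition 3.5.

For the "only if" parts, suppose that we have a relation (6.2.1). Put $g_0=1$, $\varepsilon_0=-1$ and $c_0=1$, so that it reads
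$$\sum_{i\ge0}c_i(2-\varepsilon_is_{g_i})=0 .$$

Work over $\bar k$, and fix a point $\tilde z$ of $\tilde Z$ above a point $z$ of $Z$. The scheme $\tilde Z_{\bar k}$ is connected, and by 1.5 its irreducible components are projective. So for each $i$ there is a chain $T_i$ of smooth projective curves, with a marked point on each end component, and a morphism $T_i\to\tilde Z$ sending the two marked points to $\tilde z$ and $g_i\tilde z$. For $g_i=1$, we take a projective line with the constant map.

Take two projective lines $\mathbb P_{1}$ and $\mathbb P_{-1}$, both mapped to $z$. For each $i$ and each $\eta=\pm1$, join $\mathbb P_\eta$ to $\mathbb P_{\varepsilon_i\eta}$ by a copy of $T_i$, using distinct points for all the attachments. We obtain a nodal curve $X$ with a morphism $h:X\to Z$. It is connected because $\varepsilon_0=-1$, and it is defined and split over a finite extension of $k$.

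The sheaf $h^*H_\rho$ is a local system on the dual graph of $X$. Its transport along $T_i$ is $\rho(g_i)^{\pm1}$. Give the nodes along each copy of $T_i$, including the two points of attachment, equal lengths with sum $1/c_i$.

Take any vector $v\ne0$. Let $u$ be the section with value $\eta v$ at $\mathbb P_\eta$, extended affinely along each chain. It is harmonic at the inner vertices of the chains. At $\mathbb P_\eta$ we have
$$\Delta u=\eta\sum_{i\ge0}c_i\bigl(2-\varepsilon_i\rho(g_i)-\varepsilon_i\rho(g_i)^{-1}\bigr)v=0 .$$
It is not flat along $T_0$, since $v\neq-v$.

In case (1), make $X$ a log curve over the log point with monoid $\mathbb N^E$, as in 1.4 (a). Our real lengths define a point in the interior of its monodromy cone.

In case (2), the lengths are rational. Multiplying them by a common denominator does not affect harmonicity, and makes $X$ a log curve over a standard log point.

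In both cases, Corollary 3.4 shows that $R^1f_*h^*H_\rho$ is not pure of weight one. ∎

**6.4.** Theorem 6.1 constrains any corrected form of (Q). Suppose that a class of pure objects is chosen in each $\mathcal A_X$, and that these classes are stable under pullback and under the direct images of log curves. Then every irreducible sheaf with discrete monodromy in them is unitary with respect to $\iota$. This is the polarizability condition for the corresponding complex variation of Hodge structure of type $(0,0)$.

We do not know the corresponding condition for sheaves with infinite monodromy on the normalization of $Z$.
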